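\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A volume obstruction to compact Clifford--Klein forms]
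{Unipotent subgroups and a volume obstruction to compact Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita proved that $\SL(n,\K)/\SL(m,\K)$, for $\K=\R,\C,\Ha$, has no compact
Clifford--Klein form once $n$ exceeds $5m/4$ by a small explicit constant.
We prove this from Fubini's theorem, the Haar measure in polar coordinates,
and Chebyshev's sum inequality. The proof uses no cohomology, and it treats the
three fields and all values of $m$ at once. The same criterion gives a short proof
of Morita's theorem on symmetric spaces whose associated subalgebra is a Levi
subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the method}

Let $G/H$ be a homogeneous space of reductive type. A \emph{compact
Clifford--Klein form} of $G/H$ is a compact quotient $\Gamma\bs G/H$ by a discrete
subgroup $\Gamma\subset G$ whose action is proper and free. For non-compact $H$,
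deciding whether one exists is a long-standing problem.

Let $K$ be a maximal compact subgroup of $G$. A group acting properly on $G/H$
also acts properly on $G/L$ for every closed subgroup $L$ contained in $KHK$.
Kobayashi~\cite{Kob92} turned this into an obstruction for reductive $L$, and
Morita~\cite{Mor21} for non-reductive $L$. Both compare the dimensions of $L$ and
$H$ modulo maximal compact subgroups, through the cohomological dimension of
$\Gamma$. We compare volumes instead.

If $y\in G$ normalizes $L$, put
\[
\delta_L(y)=\bigl|\det\bigl(\Ad(y)|_{\mf l}\bigr)\bigr|.
\]
This is the factor by which conjugation by $y$ multiplies the Haar measure of $L$.
The rest of the notation in the next statement is standard and is recalled in
Section~\ref{sect:prelim}.

\begin{prop}\label{prop:criterion}
Let $G/H$ be of reductive type, with $H$ non-compact. Let $\mathcal L$ be a finite
family of closed unimodular subgroups of $G$, each contained in $KHK$. Suppose that
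there are $c,\eta>0$ with the following property: for every $Y\in\mf a_H^+$, some
$y\in Ke^YK$ normalizes some $L\in\mathcal L$ and satisfies
\begin{equation}\label{eq:hyp}
\delta_L(y)\geqslant c\,e^{2\rho_H(Y)+\eta\|Y\|}.
\end{equation}
Then no discrete subgroup of $G$ acts properly and cocompactly on $G/H$.
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm:sl}
Let $\K\in\{\R,\C,\Ha\}$ and $m\geqslant2$. Assume that $n\geqslant 5m/4$ if $m$
is even, and that $n\geqslant(5m+3)/4$ if $m$ is odd. Then
$\SL(n,\K)/\SL(m,\K)$ has no compact Clifford--Klein form.
\end{thm}

This contains the main theorem of \cite{Mor21} (Theorem~1.4 there). The hypothesis
of that theorem is $n\geqslant 5m/4+\varepsilon(m,\K)$, with $\varepsilon(m,\K)$ as
follows:
\[
\begin{array}{c|cccc}
m \bmod 4 & 0&1&2&3\\ \hline
\R & 1&7/4&1/2&9/4\\
\C & 0&7/4&1/2&5/4\\
\Ha & 0&3/4&1/2&5/4
\end{array}
\]
Every entry is at least $0$ for even $m$ and at least $3/4$ for odd $m$.

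Proposition~\ref{prop:criterion} also gives the other theorem of that paper
(Theorem~1.6 there), which first appeared as \cite[Cor.~6.2]{Mor17}.

\begin{thm}\label{thm:symmetric}
Let $G/H$ be a reductive symmetric space with $H$ non-compact. If the associated
symmetric subalgebra $\h^a$ is a Levi subalgebra of $\g$, then $G/H$ has no compact
Clifford--Klein form.
\end{thm}

A typical example is $\SL(p+q,\R)/\SO_0(p,q)$ with $p,q\geqslant1$.

\subsection{Relation to earlier work}

\begin{rmk}
Various ranges of $(n,m)$ were treated by Kobayashi~\cite{Kob92},
Labourie--Zimmer~\cite{LZ95}, Benoist~\cite{Ben96}, Shalom~\cite{Sha00},
Tholozan~\cite{Tho15} and Morita~\cite{Mor17}. Non-existence is now known for all
$n>m\geqslant2$, by Kassel--Morita--Tholozan~\cite{KMT26} together with
Kassel--Tholozan~\cite{KT24}. The first of these papers uses the fibre homotopy
theory of sphere bundles and topological $K$-theory. The second uses the Sharpness
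Conjecture, which it proves, and Anosov representations. Thus only our proofs are
new, and they do not reach every $n>m$.
\end{rmk}

\begin{rmk}
The proof of \cite[Th.~1.4]{Mor21} combines Selberg's lemma, the characterization
of cocompactness by cohomological dimension, a second non-existence theorem for an
auxiliary non-reductive space, and a dimension count that depends on $\K$ and on
$m\bmod4$. The proof of \cite[Th.~1.6]{Mor21} also constructs commuting copies of
$\mf{sl}(2,\R)$ by induction on the roots. None of these steps occurs below.
\end{rmk}

\begin{rmk}
We borrow three ideas.
\begin{enumerate}
\item The use of non-reductive subgroups inside $KHK$ comes from \cite{Mor21}.
So does the subgroup $U$ of Section~\ref{sect:symmetric}, together with the
inclusion $U\subset KHK$; a special case is in \cite[Ex.~6.5]{Kob96}.
\item Margulis~\cite{Mar97} showed that compact forms cannot exist if the matrix
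coefficients of $K$-fixed vectors in $L^2(\Gamma\bs G)$ have a uniform bound that is
integrable over $H$. Steps 1 and 3 of Section~\ref{sect:criterion} are a version of
his argument. He obtains the bound from unitary representation theory. We obtain it
in Step 2 from the properness of the action itself.
\item Bounding the volume of an intersection of translates in terms of weights is
in the spirit of Benoist--Kobayashi~\cite{BK15}.
\end{enumerate}
\end{rmk}

\subsection{Outline}

Section~\ref{sect:prelim} fixes notation. Sections~\ref{sect:criterion}
and~\ref{sect:sl} together contain the whole proof of Theorem~\ref{thm:sl}.
Section~\ref{sect:symmetric} deduces Theorem~\ref{thm:symmetric} from
Proposition~\ref{prop:criterion}. Section~\ref{sect:remarks} lowers the constant
$5/4$ to $7/6$ and ends with a question.

\section{Preliminaries}\label{sect:prelim}

Let $G$ be a linear reductive Lie group with Cartan involution $\theta$. Put
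$K=G^\theta$, and let $\g=\mf k\oplus\p$ be the Cartan decomposition. Fix an inner
product $\langle X,X'\rangle=-\beta(X,\theta X')$ on $\g$, where $\beta$ is a
symmetric bilinear form invariant under $G$ and $\theta$. Then $K$ and $\theta$ act
by isometries, and $\ad Y$ is symmetric for $Y\in\p$ and skew-symmetric for
$Y\in\mf k$.

The space $G/H$ is \emph{of reductive type} if $H$ is a closed $\theta$-stable
subgroup with finitely many components. Both $G$ and $H$ are then unimodular. Let
$\mf a_H$ be a maximal abelian subspace of $\p\cap\h$, and let $\mf a_H^+$ be a
closed Weyl chamber for $H$. Let $2\rho_H$ be the sum of the positive roots $\alpha$
of $(\h,\mf a_H)$, counted with their multiplicities $m_\alpha$.

Apart from basic measure theory, the proof of Theorem~\ref{thm:sl} quotes only the
following formula.

\begin{fact}[{\cite[Ch.~I, Th.~5.8]{Hel84}}]\label{fact:polar}
With suitably normalized measures, every measurable $(K\cap H)$-bi-invariant function
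$f\geqslant0$ on $H$ satisfies
\[
\int_H f(h)\,dh
=\int_{\mf a_H^+}f(e^Y)\prod_{\alpha>0}\bigl(\sinh\alpha(Y)\bigr)^{m_\alpha}\,dY
\leqslant\int_{\mf a_H^+}f(e^Y)\,e^{2\rho_H(Y)}\,dY .
\]
\end{fact}

The rest of this section is needed only for Theorem~\ref{thm:symmetric}. The space
$G/H$ is a \emph{reductive symmetric space} if $H$ is open in $G^\sigma$ for an
involution $\sigma$ of $G$ commuting with $\theta$. Its \emph{associated symmetric
subalgebra} is $\h^a=\g^{\sigma\theta}$. A \emph{Levi subalgebra} of $\g$ is the
centralizer of an element conjugate to an element of $\p$. We use the decompositions
of Iwasawa and Mostow in the following form.

\begin{fact}\label{fact:decomp}
\begin{enumerate}
\item {\upshape(\cite[Ch.~VII]{Kna02})} Let $Z\in\p$, and let $\mf u$ be the sum of
the eigenspaces of $\ad Z$ with positive eigenvalues. Then $U=\exp\mf u$ is a closed
subgroup, and $G=K\,N_G(U)$.
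\item {\upshape(\cite{Mos55}, \cite[Lem.~2.7]{Kob89})} If $\tau$ is an involution of
$G$ commuting with $\theta$, then $G=K\exp(\p\cap\g^{-\tau})\,G^\tau$.
\end{enumerate}
\end{fact}

\section{Proof of Proposition~\ref{prop:criterion}}\label{sect:criterion}

Suppose that a discrete subgroup $\Gamma$ acts properly and cocompactly on $G/H$.
If $B_1,B_2\subset G$ are compact, properness says that
$\Gamma\cap B_1^{-1}HB_2^{-1}$ is finite. Hence
\begin{equation}\label{eq:proper}
H\cap B_1\Gamma B_2\ \text{ is compact.}
\end{equation}
By cocompactness, $G=\Gamma CH$ for some compact set $C$, which we take to have
non-empty interior. Let $V$ be a compact neighbourhood of $1$ in $H$, and put
$B=CVK$. For $g,y\in G$, define
\[
\Phi_g(y)=\vol_G(gB\cap\Gamma By),
\]
where $\vol$ denotes Haar measure. Since $BK=B$, the function $\Phi_g$ is
$K$-bi-invariant.

\medskip\noindent
\emph{Step 1: cocompactness gives a lower bound.}
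Every $z\in G$ lies in $\Gamma Ch_0$ for some $h_0\in H$, and then $z\in\Gamma Bh$
for all $h\in V^{-1}h_0$. By Fubini's theorem, for every $g\in G$,
\begin{equation}\label{eq:lower}
\int_H\Phi_g(h)\,dh=\int_{gB}\vol_H\{h\in H\mid z\in\Gamma Bh\}\,dz
\geqslant\vol_G(B)\vol_H(V)>0 .
\end{equation}

\medskip\noindent
\emph{Step 2: properness gives an upper bound.}
Let $L\in\mathcal L$. The set $B^{-1}\Gamma B$ is closed and $K$-bi-invariant, and
$L\subset KHK$. So $Q=L\cap B^{-1}\Gamma B$ is a closed subset of
$K(H\cap B^{-1}\Gamma B)K$, and it is compact by \eqref{eq:proper}.

Let $y$ normalize $L$. For $z\in G$, put $E_z=\{l\in L\mid z\in\Gamma Byl\}$. If
$l,l'\in E_z$, write $z=\gamma byl=\gamma'b'yl'$ with $\gamma,\gamma'\in\Gamma$ and
$b,b'\in B$. Then
\[
y\,l\,l'^{-1}y^{-1}=b^{-1}\gamma^{-1}\gamma'b'\in Q .
\]
Thus $E_z$ lies in a right translate of $y^{-1}Qy$, and so
$\vol_L(E_z)\leqslant\vol_L(Q)/\delta_L(y)$.

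Fix a compact neighbourhood $W$ of $1$ in $L$. For $l\in W$, right translation by
$l$ gives $\Phi_g(y)\leqslant\vol_G(gBW\cap\Gamma Byl)$. Integrating over $l\in W$
and applying Fubini's theorem again, we obtain
\begin{equation}\label{eq:upper}
\vol_L(W)\,\Phi_g(y)\leqslant\int_{gBW}\vol_L(E_z)\,dz
\leqslant\frac{\vol_G(BW)\vol_L(Q)}{\delta_L(y)} .
\end{equation}

\medskip\noindent
\emph{Step 3: the two bounds are incompatible.}
By \eqref{eq:hyp}, \eqref{eq:upper} and the finiteness of $\mathcal L$, there is a
constant $c'$ such that
\[
\Phi_g(e^Y)\,e^{2\rho_H(Y)}\leqslant c'e^{-\eta\|Y\|}
\qquad\text{for all } g\in G,\ Y\in\mf a_H^+ .
\]
As $H$ is non-compact, it contains a sequence $g_i$ tending to infinity. For fixed
$y$, the set $H\cap\Gamma ByB^{-1}$ is compact by \eqref{eq:proper}, so
$\Phi_{g_i}(y)=0$ for large $i$. Fact~\ref{fact:polar} and dominated convergence now
give $\int_H\Phi_{g_i}(h)\,dh\to0$. This contradicts \eqref{eq:lower}. \qed

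\section{Proof of Theorem~\ref{thm:sl}}\label{sect:sl}

Put $k=\lfloor m/2\rfloor$, $k'=m-k$, $r=n-m$ and $d=\dim_\R\K$. For either parity
of $m$, the hypothesis reads
\begin{equation}\label{eq:range}
r\geqslant k'-k/2 .
\end{equation}
Let $G=\SL(n,\K)$, and let $K$ be $\SO(n)$, $\SU(n)$ or $\Sp(n)$ accordingly. After
a conjugation, $H=\SL(m,\K)$ acts on the first $k$ and the last $k'$ coordinates. The
chamber $\mf a_H^+$ consists of the matrices
\[
Y=\diag(x_1,\dots,x_k,\underbrace{0,\dots,0}_{r},x_{k+1},\dots,x_m),
\qquad x_1\geqslant\dots\geqslant x_m,\quad\sum_i x_i=0,
\]
and $2\rho_H(Y)=d\sum_{i<j}(x_i-x_j)$.

For $0\leqslant a\leqslant k$, let $L_a$ be the group of upper unitriangular
$n\times n$ matrices whose diagonal block in positions $a+1,\dots,a+n-k$ is the
identity. It is closed, nilpotent (hence unimodular), and normalized by every
$e^Y$. We apply Proposition~\ref{prop:criterion} to $\mathcal L=\{L_0,\dots,L_k\}$
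with $y=e^Y$.

\medskip\noindent
\emph{The inclusion $L_a\subset KHK$.}
For $u\in L_a$, the non-zero entries of $u-1$ lie in the first $a$ rows and the last
$k-a$ columns. So $u-1$ and its adjoint have rank at most $k$. Since $2k\leqslant m$,
there is a subspace $E$ of dimension $n-m$ fixed pointwise by both $u$ and $u^*$.
Then $u$ preserves $E^\perp$. As $K$ is transitive on subspaces of a given dimension,
$u$ is $K$-conjugate to an element of $H$.

\medskip\noindent
\emph{The inequality \eqref{eq:hyp}.}
The block in the definition of $L_a$ covers the $r$ zeros of $Y$ and the entries
$x_{a+1},\dots,x_{a+k'}$. Summing the weights of $Y$ on $\mf l_a$ therefore gives
$\log\delta_{L_a}(e^Y)=2\rho_H(Y)+d\,w_a$, where
\[
w_a=r\Bigl(\sum_{i\leqslant a}x_i-\sum_{j>a+k'}x_j\Bigr)
-\sum_{a<i<j\leqslant a+k'}(x_i-x_j).
\]
We sum this over $a$. For $1\leqslant\ell\leqslant k$, put
\[
D_\ell=\sum_{j-i=\ell}(x_i-x_j)=(x_1+\dots+x_\ell)-(x_{m-\ell+1}+\dots+x_m).
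\]
The second expression shows that
$0\leqslant x_1-x_m=D_1\leqslant D_2\leqslant\dots\leqslant D_k$. It also shows that
the first terms of $w_0,\dots,w_k$ add up to $r(D_1+\dots+D_k)$.

A pair $i<j$ with $j-i=\ell$ occurs in the second term of $w_a$ only if
$j-k'\leqslant a<i$. This forces $\ell\leqslant k'-1\leqslant k$, and it leaves at
most $k'-\ell$ values of $a$. Hence
\[
\sum_{a=0}^k w_a\geqslant\sum_{\ell=1}^k(r-k'+\ell)D_\ell
\geqslant\Bigl(r-k'+\frac{k+1}2\Bigr)\sum_{\ell=1}^kD_\ell
\geqslant\frac{x_1-x_m}2 .
\]
The middle step is Chebyshev's sum inequality for two non-decreasing sequences, and
the last step is \eqref{eq:range}. Since $\sum_i x_i=0$, we have
$x_1-x_m\geqslant\max_i|x_i|$. So $w_a\geqslant\max_i|x_i|/(2k+2)$ for some $a$,
which proves \eqref{eq:hyp}. \qed

\section{Proof of Theorem~\ref{thm:symmetric}}\label{sect:symmetric}

Put $\tau=\sigma\theta$. By assumption, $\h^a=\g^\tau$ is the centralizer of an
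element $Z$ such that $\ad Z$ is diagonalizable over $\R$. We may take $Z\in\p$.
Indeed, $\theta Z\in\h^a$ commutes with $Z$, so the skew-symmetric operator
$\ad(Z+\theta Z)$ is diagonalizable over $\R$ and must vanish. We can therefore
replace $Z$ by $(Z-\theta Z)/2$.

Define $\mf u$ and $U$ as in Fact~\ref{fact:decomp}~(1). The decomposition
$\g=\h^a\oplus\mf u\oplus\theta\mf u$ is orthogonal. Since $\tau Z=Z$, the involution
$\tau$ preserves the three summands, and so it is $-1$ on the last two. Consequently
$U$ is abelian, $\mf k\cap\h\subset\h^a$, and $X\mapsto(X-\theta X)/\sqrt2$ is an
isometry of $\mf u$ onto $\p\cap\g^{-\tau}=\p\cap\h$. We apply
Proposition~\ref{prop:criterion} to $\mathcal L=\{U\}$.

\medskip\noindent
\emph{The inclusion $U\subset KHK$.}
Let $X\in\mf u$ and $g=\exp(X/2)$. By Fact~\ref{fact:decomp}~(2),
$g\in\kappa e^YG^\tau$ for some $\kappa\in K$ and $Y\in\p\cap\h$. Then
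\[
\exp X=g\,\tau(g)^{-1}=\kappa\,e^{2Y}\tau(\kappa)^{-1}\in KHK .
\]

\medskip\noindent
\emph{The inequality \eqref{eq:hyp}.}
For non-zero $X\in\mf u$ we have
$\langle Z,[X,\theta X]\rangle=-\langle[Z,X],X\rangle<0$. So there is $\eta>0$ such
that $\|[X,\theta X]\|\geqslant\sqrt2\,\eta$ for all unit vectors $X\in\mf u$.

Let $Y\in\mf a_H^+$; we may assume $Y\neq0$. Diagonalizing $(\ad Y)^2$ on
$\p\cap\h$, we find an orthonormal basis $X_1,\dots,X_N$ of $\mf u$ such that the
vectors $Y_i=X_i-\theta X_i$ satisfy
\[
Y=\frac{\|Y\|}{\sqrt2}\,Y_1,\qquad(\ad Y)^2Y_i=\lambda_i^2Y_i,\qquad
\lambda_i\geqslant0 .
\]
Here $\lambda_1=0$ and $\sum_i\lambda_i=2\rho_H(Y)$. Put $v_i=e^{\ad Y}X_i$. By
Fact~\ref{fact:decomp}~(1), some $y\in Ke^Y$ normalizes $U$. As $K$ acts by
isometries,
\[
\delta_U(y)=\|v_1\wedge\dots\wedge v_N\| .
\]
Odd powers of $\ad Y$ send $\g^{-\tau}$ into the orthogonal subspace $\g^\tau$. Hence
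\begin{equation}\label{eq:cosh}
\langle e^{\ad Y}S,\,e^{\ad Y}T\rangle=\langle\cosh(2\ad Y)S,\,T\rangle
\qquad(S,T\in\g^{-\tau}).
\end{equation}

We first bound $v_1$. We have
$\|[Y,X_1]\|=\|Y\|\,\|[X_1,\theta X_1]\|/\sqrt2\geqslant\eta\|Y\|$. By
\eqref{eq:cosh} and Jensen's inequality for the convex function
$t\mapsto\cosh\sqrt t$,
\[
\|v_1\|^2\geqslant\cosh\bigl(2\|[Y,X_1]\|\bigr)\geqslant\tfrac14e^{2\eta\|Y\|}.
\]

For the other vectors, let $\pi$ be the orthogonal projection of $\g$ onto
$\h\cap Y^\perp$, which commutes with $\ad Y$. Each $X_i+\theta X_i$ is orthogonal to
$\p$ and to $\h^a$, hence to $\h$. So $\pi v_1=0$, and
$\pi v_i=\frac12e^{\ad Y}Y_i$ for $i\geqslant2$. By \eqref{eq:cosh}, the vectors
$\pi v_2,\dots,\pi v_N$ are pairwise orthogonal, with
$\|\pi v_i\|^2=\frac12\cosh2\lambda_i\geqslant\frac14e^{2\lambda_i}$.

The image of $\pi$ is orthogonal to $v_1$, and orthogonal projections do not increase
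volumes. Therefore
\[
\delta_U(y)\geqslant\|v_1\|\,\|\pi v_2\wedge\dots\wedge\pi v_N\|
\geqslant2^{-N}e^{2\rho_H(Y)+\eta\|Y\|},
\]
which is \eqref{eq:hyp}. \qed

\section{A remark and a question}\label{sect:remarks}

\begin{rmk}
Theorem~\ref{thm:sl} remains true for $n\geqslant7m/6$ when $m$ is even, and for
$n\geqslant(7m+5)/6$ when $m$ is odd. To see this, we evaluate $\sum_aw_a$ exactly.

This sum is linear in $x$. It is unchanged by adding a constant to all the $x_i$, and
by the substitution $x_i\mapsto-x_{m+1-i}$. So it suffices to show that it is
positive at the vectors $x=(1,\dots,1,0,\dots,0)$ with $t$ ones, for
$1\leqslant t\leqslant k$. At such a vector,
\begin{align*}
\sum_{a=0}^kw_a&=r\sum_{\ell=1}^k\min(\ell,t)-\sum_{s=1}^ts(k'-s)\\
&=\frac t6\bigl(3r(2k+1-t)-(t+1)(3k'-2t-1)\bigr).
\end{align*}
Put $v=k-t$. If $m$ is even and $3r\geqslant k$, the last bracket is at least
$k+(v-1)(2v-1)>0$. If $m$ is odd and $3r\geqslant k+3$, it is at least
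$k+(v+1)(2v+1)>0$.
\end{rmk}

The subgroups $L_a$ do not suffice for every $n>m$. For instance, when $(n,m)=(4,3)$
and $x=(1,0,-1)$, we have $w_0=w_1=0$.

\begin{ques}
Can the estimate \eqref{eq:upper} be refined so that a volume argument covers
$\SL(n,\K)/\SL(m,\K)$ for all $n>m\geqslant2$?
\end{ques}

\end{document}
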